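# Eternity in One Tile: Provably hard spin-glass planting with fully frustrated cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tile planting generates $\pm1$ Ising spin glasses on the cubic lattice with known ground states, but the evidence for their hardness has been numerical. We prove hardness using only one subproblem class, the fully frustrated cube $F_6$. Any 3-SAT formula with $m$ clauses can be encoded in such an instance of linear size $L=O(\sqrt m)$. Finding a ground state of a planted instance is therefore NP-hard and, under the exponential time hypothesis, has complexity $2^{\Theta(L^2)}$. Given a one-way function, the encoding yields a planted ensemble that is hard on average for every algorithm. We also classify all sets of subproblem classes: the problem is NP-hard if $F_6$ or $F_{22}$ is allowed, and is solvable in linear time otherwise.

## I. Introduction

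A planted benchmark is useful only if planting does not give the solution away. Hamze *et al.* [1] proposed partitioning the edges of the cubic lattice into unit cubes, called cells, and choosing $\pm1$ couplers so that one configuration minimizes every cell. We call such a configuration a *solution*. Their cells fall into five classes, $F_{21},F_{22},F_{41},F_{42},F_6$. In simulations at $L=8$, three Monte Carlo methods found the instances made entirely of $F_6$ cells hardest, and these were conjectured to be the hardest of the scheme. Such measurements cannot exclude an efficient algorithm that exploits the cell structure.

In this work we exclude one, under standard complexity assumptions.

**Theorem 1.** *Given a 3-SAT formula $\varphi$ with $m$ clauses and a multiple $L$ of 56 with $L\ge1120\sqrt m$, one can construct in time polynomial in $L$ an instance $J_\varphi$ on the periodic $L\times L\times L$ lattice with every cell in $F_6$, such that a solution of $J_\varphi$ can be computed in polynomial time from any satisfying assignment of $\varphi$, and conversely.*

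The difficulty is that an $F_6$ cell is very permissive. Any assignment of four pairwise nonadjacent spins extends to a ground state of the cell. There are no fields, vacant bonds or rigid cells from which to build constants or insulate wires. We obtain rigidity instead from a counting identity on closed surfaces, which lets a single cell fix most of the spins in three entire slabs.

Section II reviews earlier work and Sec. III constructs $J_\varphi$. Sections IV and V prove Theorem 1. Section VI derives the optimal exponent, the hard ensemble and the classification, and is followed by a discussion and conclusions.

## II. Related Work

Tile planting has been studied numerically on square lattices [2], and its cubic instances serve as benchmarks for memory dynamics and tensor networks [3]. We know of no earlier complexity lower bound for any of its classes.

The general three-dimensional spin glass is NP-hard [4,5], its complexity under the exponential time hypothesis (ETH) is $2^{\Theta(L^2)}$ (see Ref. [6]), and logic can be embedded in Ising ground states [7]. These results allow a free choice of couplers. They do not apply when every cell must belong to one class and all cells must be minimized together.

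Among other planting schemes, equation planting [8] is undone by Gaussian elimination. Planting from the McEliece cryptosystem [9] or from factorization [10] rests on a hard problem, but produces nonlocal interaction graphs. Applebaum *et al.* [11] constructed spatially local one-way functions, with freely chosen local rules.

We borrow three ideas. The fully frustrated lattice [12] is known to have lines of spins that flip at no cost [13], and we use these lines as wires. Routing $m$ wires through a cube of side $O(\sqrt m)$ is standard [14], although our wires have restricted turns. Generating solved instances from a one-way function is also standard [15]. The new ingredients are the rigidity argument and the gadgets that work within a single class.

## III. Problem Construction

### A. Cells

Let $H(s)=-\sum J_{uv}s_us_v$ on $\mathbb Z_L^3$. An edge is *violated* if $J_{uv}s_us_v=-1$. We label a unit cube by its least corner $(i,j,k)$; it is a cell if $i\equiv j\equiv k\pmod 2$. An instance is *planted* if it has a solution, in which case its ground states are exactly its solutions.

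The class of a cell depends only on which faces are frustrated. Hence the planted instances are precisely the possible outputs of Ref. [1] after gauge randomization. We write spins $+1,-1$ as bits $0,1$. To *complement* a vertex of a cell is to reverse that cell's three couplers there. This preserves the class and negates that bit in the cell's ground states.

A ground state of an $F_6$ cube violates exactly one edge of each face. We call such an edge set a *triple*. It has one edge in each direction, with the $x$- and $y$-edges at different $z$, and cyclically. There are eight triples, all equivalent under cube symmetries, and each comes from one pair $\pm s$. Every edge lies in two triples, and two edges of a triple determine the third. The *poles* of a ground state are the two antipodal vertices that its triple misses. Its *soft edges* are those antipodal to its triple, and they form a triple too.

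The background couplers $J^0$ equal $-1$ on

- $x$-edges with $(y,z)\equiv(1,0)$,
- $y$-edges with $(z,x)\equiv(1,0)$,
- $z$-edges with $(x,y)\equiv(1,0)$,

modulo 2, and $+1$ elsewhere. Every plaquette contains exactly one negative edge. A cell carrying $J^0$ is *standard*. Reduction modulo 2 identifies every unit cube with the model cube $\{0,1\}^3$.

For the all-plus state, the poles of the model cube are $O=000$ and $P=111$. The ends of its soft edges, which we call *legs*, are
$$x^-=001,\quad x^+=101;\qquad y^-=100,\quad y^+=110;\qquad z^-=010,\quad z^+=011 .$$
The negative edges are $x^-z^+$, $y^-x^+$ and $z^-y^+$. In the lattice, the soft edges join into straight *soft lines*.

In a ground state each spin follows the sign of its local field, so $O,x^+,y^+,z^+$ determine the rest. As there are 16 ground states, these four bits are free. For $O=0$ the ground states are
$$P=\mathrm{maj}(x^+,y^+,z^+),\quad x^-=x^+\wedge\neg z^+,\quad y^-=y^+\wedge\neg x^+,\quad z^-=z^+\wedge\neg y^+ .\tag{1}$$
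We will often use the following consequence.

**(S)** *The two poles agree if and only if each soft edge has equal ends. In that case at most one soft edge is flipped relative to the poles.*

Flipping a soft edge leaves the parallel violated edge in place, and so gives the other triple containing that edge. By symmetry, these facts hold relative to any ground state $\tau$, with $s\tau$ in place of $s$.

### B. The frame

Put $L=28M$, with $M$ even. The *room* $(a,b,c)$, where $0\le a,b,c<M$, consists of the cells
$$G=28(a,b,c),\qquad B=G+(1,1,1).$$
They share the pole $P$, the room's *center*. In $B$, too, $d^-$ and $d^+$ denote the lower and upper ends of the soft edge in direction $d$. Thus a standard $B$ whose other pole is 0 obeys
$$P=\mathrm{maj}(x^-,y^-,z^-),\quad x^+=x^-\wedge\neg z^-,\quad y^+=y^-\wedge\neg x^-,\quad z^+=z^-\wedge\neg y^- .\tag{2}$$

All cells are standard, with three kinds of exceptions.

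1. *Seeds.* The cell $(t,t,t)$ carries $-J^0$ whenever $t$ is a multiple of 4 but not of 28.
2. *Selectors.* In room $(0,0,0)$, the couplers of $G$ are reversed on the set $\Delta_0$ of six edges at its poles. In room $(1,1,1)$, they are reversed on the set $\Delta_1$ of four edges adjacent to the soft $x$-edge.
3. *Programmable rooms.* If $a,b,c\ge2$, the cells $G$ and $B$ may be any $F_6$ cubes.

All these cells are fully frustrated.

### C. Gadgets

A *wire* is a path of rooms, traversed in positive coordinate directions and wrapping around the torus if necessary. It is meant to carry one bit on the legs of the $G$ cells. Where it runs straight, $G$ is standard.

At a *turn*, $G$ is negative on its three soft edges and positive elsewhere. This is a mirror image of the model cube with the same poles. When both poles are 0, it imposes $x^-=z^+$, $z^-=y^+$ and $y^-=x^+$, and allows any one of these pairs to be 1. Wires can therefore turn $x\to z$, $z\to y$ and $y\to x$.

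At a *switch*, a $y$-wire crosses a $z$-wire. Here $G$ is standard, except that both legs of either wire may be complemented. When both poles are 0, the switch transmits the two bits and forbids one chosen pair of values. The other three pairs are allowed, with $x^\pm=0$.

A *clause gadget* occupies five consecutive rooms $R_0,\dots,R_4$ in the $y$ direction. In $R_0$ and $R_4$ we complement the legs $y^-,y^+,z^+$ of $G$, so that Eq. (1) becomes
$$P=\mathrm{maj}(x^+,\neg y^+,\neg z^+),\quad x^-=x^+\wedge z^+,\quad y^-=y^+\vee x^+,\quad z^-=y^+\wedge\neg z^+ .\tag{3}$$
In $R_0$ we also complement the legs $y^\pm$ of $B$, so that Eq. (2) becomes
$$P=\mathrm{maj}(x^-,\neg y^-,z^-),\quad x^+=x^-\wedge\neg z^-,\quad y^+=y^-\vee x^-,\quad z^+=z^-\wedge y^- .\tag{4}$$
These are the only nonstandard $B$ cells in the instance. Three wires join the $G$ legs of the gadget, and we name their bits as follows.

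| From | To | Bit |
|---|---|---|
| $y^+$ of $R_4$ | $y^-$ of $R_0$ | $\neg u$ |
| $z^+$ of $R_0$ | $z^-$ of $R_4$ | $v$ |
| $z^+$ of $R_4$ | $z^-$ of $R_0$ | $w$ |

Each clause $\ell_1\vee\ell_2\vee\ell_3$ of $\varphi$ receives one clause gadget and three switches. Repeated literals are allowed. Each of the gadget's wires is the $y$-wire of one switch. Each variable of $\varphi$ is a closed wire, which is the $z$-wire of the switches for its occurrences. The switches impose
$$u\Rightarrow\ell_1,\qquad v\Rightarrow\ell_2,\qquad w\Rightarrow\ell_3.$$

### D. Routing

Let $q=\lceil2\sqrt m\rceil$, so that $M\ge10q+10$. We place the $4m$ gadgets in the plane of rooms $a=2$. The switch, or the room $R_0$, sits at $(b,c)=(10g+6,10h+6)$ with $0\le g,h<q$.

Relative to that position, the legs are joined to *terminals* by the following disjoint paths in the plane. Each path begins (input) or ends (output) at its terminal.

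| Leg | Path |
|---|---|
| input $y^-$ | $(-2,-2)\to(-2,0)\to(0,0)$ |
| input $z^-$ of a switch or $R_0$ | $(0,-2)\to(0,0)$ |
| input $z^-$ of $R_4$ | $(4,-2)\to(4,0)$ |
| output $y^+$ of a switch | $(0,0)\to(2,0)$ |
| output $y^+$ of $R_4$ | $(4,0)\to(6,0)$ |
| output $z^+$ of a switch or $R_0$ | $(0,0)\to(0,2)\to(2,2)$ |
| output $z^+$ of $R_4$ | $(4,0)\to(4,2)\to(6,2)$ |

Wires turn $x\to z$ at input terminals and $y\to x$ at output terminals. All terminals have even coordinates.

A connection from the output terminal $(j,k)$ to the input terminal $(j',k')$ follows
$$\begin{aligned}(2,j,k)&\to(i,j,k)\to(i,j,k{+}1)\to(i,j'{-}1,k{+}1)\to(i{+}1,j'{-}1,k{+}1)\\&\to(i{+}1,j'{-}1,k')\to(i{+}1,j',k')\to(2,j',k').\end{aligned}\tag{5}$$
We choose $i\in\{4,6,\dots,6q+2\}$ so that connections with the same $k$, or the same $j'$, have different $i$. A greedy choice works, since at most $2q$ connections share a value of $k$ and at most $q$ share a value of $j'$.

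The directions in Eq. (5) are $x,z,y,x,z,y,x$. All turns are therefore allowed, and they occur in programmable rooms. The path lies in four rows of rooms: two $x$-rows with $b,c$ even, a $y$-row with $a$ even and $c$ odd, and a $z$-row with $a,b$ odd. Rows of different types are disjoint by parity, and no row serves two connections. Hence wires meet only at gadgets. No wire visits any other room of the $x$-row through an $R_0$ or $R_4$.

This completes the definition of $J_\varphi$.

## IV. The rigidity of frustration

Fix a solution $s$. The arguments of this section hold for any choice of the programmable cells. Violation is measured **with respect to $J^0$ on every edge**, unless stated otherwise.

Every plaquette $p$ then has an odd number $n(p)$ of violated edges, and $n(p)=1$ on the faces of standard cells. A cube is *tight* if $n=1$ on all six faces. It is *even* if the product of its eight spins is $+1$. If it has $N_x$ violated $x$-edges, this product equals $(-1)^{N_x+1}$, so tight cubes are even.

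For a seed or selector $(t,t,t)$, define the *window* $W_t=\{t-1,t,t+1\}$. For $2\le a<M$, define the window $I_a=\{28a-1,\dots,28a+2\}$. The windows are pairwise disjoint. The *blocks* are the sets of cubes $W_t^3$ and the *room blocks* $I_a\times I_b\times I_c$.

**Lemma 1.** *All cubes outside the blocks are tight, as are the eight corner cubes of each block. All cubes outside the room blocks are even.*

*Proof.* Color a plaquette black if it is a face of a cell, and white otherwise. A *channel* is a closed row of cubes whose two transverse coordinates have opposite parity.

On a lattice plane, and on the lateral surface of a channel, the colors form a checkerboard. Black and white plaquettes are thus equal in number and have the same total $n$. If such a surface carries no face of a nonstandard cell, it follows that $n=1$ on all of it.

Suppose that $n(p)=3$, where $p$ separates the cubes $(i,j,z-1)$ and $(i,j,z)$; the other orientations are symmetric. We claim that both cubes lie in a block. This is clear if $p$ is black.

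If $p$ is white, it lies on a plane, on an $x$-channel at $(j,k_1)$, and on a $y$-channel at $(i,k_2)$, with $k_1,k_2\in\{z-1,z\}$. All three surfaces must carry a face of a nonstandard cell. Any number within 1 of a coordinate of such a cell lies in the same window as that coordinate. The plane therefore puts $z-1$ and $z$ in one window, and this window also contains the third coordinate of the cell adjoining the $x$-channel. If the window is $W_t$, that cell is $(t,t,t)$ and $j\in W_t$. If it is some $I_c$, then $j$ lies in some $I_b$. The same reasoning applies to $i$, proving the claim.

The corner cubes of $W_t^3$ are standard cells. A corner cube of a room block has coordinates congruent to $-1$ or $2$ modulo 28. If all three residues agree, it is a standard cell. Otherwise it lies in two channels with transverse residues $\{-1,2\}$. No nonstandard cell adjoins these, since the three coordinates of a nonstandard cell are congruent modulo 28. The two channels cover all six faces, so the cube is tight.

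Finally, the product of the cube products along a closed row is $+1$. If all but one of the cubes in a row are even, so is the last. Apply this in $W_t^3$ to the twelve cubes between corners, then to the six face centers, and then to the center. ∎

For a seed $t$, its *$x$-wall* consists of the cubes $(t,j,k)$ with $j,k\notin W_t$. Its $y$- and $z$-walls are defined similarly. All wall cubes are tight.

**Lemma 2.** *There is a ground state $\tau$ of the model cube, extended with period 2, such that $s$ and $\tau$ violate the same $d$-edge in every cube of every $d$-wall.*

*Proof.* Consider the slab of cubes $(t,j,k)$ through a seed, and put $\eta(j,k)=N_x-1$. All these cubes are even, so $\eta\in\{0,2\}$, and $\eta=0$ outside $W_t^2$. The seed violates one $x$-edge with respect to $-J^0$, so $\eta(t,t)=2$.

Each $x$-edge of a closed row or column of the slab lies in two consecutive cubes. The alternating sum of $\eta$ along that row or column therefore vanishes. In the $3\times3$ array $W_t^2$, the middle entry of each row and column is thus the sum of the two end entries. In particular, the center is the sum of the four corners. So exactly one corner cube $E$ of the array has $\eta=2$, and $\eta=2$ precisely on the four cubes around the $x$-edge $e$ that $E$ shares with the seed.

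The edge $e$ is violated. Otherwise the other three $x$-edges of $E$ would be violated, and two of them lie on a face shared with a tight cube.

Label the slab's $x$-edges by their offsets $(y,z)$ from $e$. Let $\mu(y,z)$ be the indicator of violation, except that $\mu(0,0)=-1$. Then $\mu$ sums to 1 over every cube of the slab. Summing these equations with alternating signs over a rectangle gives, for even $y,z\ne0$,
$$\mu(y,z)=\mu(y,0)+\mu(0,z)-\mu(0,0)\ge1 .$$
Hence the violated $x$-edge of every cube in the wall has the same parity class as $e$.

Each seed thus selects one edge of the model cube in each direction. For seeds $t\neq t'$, the $x$-wall of $t$ and the $y$-wall of $t'$ share a tight cube. Their selected edges therefore have opposite $z$-parity. There are at least three seeds, so all selected $x$-edges have one $z$-parity and all selected $y$-edges have the other. Together with the cyclic versions of this statement, this shows that all seeds select the same triple. ∎

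**Lemma 3.** *After a global spin flip if necessary, every site whose coordinates have equal parity has spin $+1$, except possibly the centers of programmable rooms.*

*Proof.* Put $\sigma=s\tau$, and call a site a $\tau$-pole if it reduces modulo 2 to a pole of $\tau$.

*Walls.* By Lemma 2, a wall cube is in the state $\pm\tau$, possibly with one soft edge flipped. So $\sigma$ agrees on its two $\tau$-poles. Adjacent cubes share a $\tau$-pole, and walls of different directions and different seeds share a cube. We may therefore assume that $\sigma=+1$ on every $\tau$-pole of every wall.

*Other poles.* Call a site *exceptional* if it equals $28(a,b,c)+\delta$, with $a,b,c\ge2$ and $\delta\in\{0,1,2\}^3\setminus\{0,2\}^3$. Let $r$ be a nonexceptional $\tau$-pole.

A *gap* is an interval $[28a+3,28a+27]$; it contains six seed levels $t$. Assign to each coordinate of $r$ the gap containing it. A coordinate congruent to 2 is assigned the next gap, and one congruent to 0 or 1 the previous gap. From the three assigned gaps choose distinct seed levels $t_1,t_2,t_3$, such that no coordinate of $r$ lies in any $\{t_i,t_i+1\}$. At most five levels are excluded at each choice, so this is possible.

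Choose $r_i'\in\{t_i,t_i+1\}$ with $r_i'\equiv r_i\pmod2$, and consider the box spanned by $r$ and $r'$. It either misses all room blocks or meets one in a single corner cube. By Lemma 1 all its cubes are even. Multiplying over them shows that its eight corner spins have product $+1$. All eight corners reduce to the same vertex of the model cube, and the seven other than $r$ lie on walls. Hence $\sigma(r)=+1$.

*Selectors.* It remains to identify $\tau$. Let $S$ be its triple of soft edges, and extend an edge of $S$ in a selector to a closed line. Every other edge of that line lies in a standard cell with nonexceptional $\tau$-poles, so by (S) it is not violated. A closed line has an even number of violated edges, because $J^0$ is constant along it and $L$ is even. The selector's edge is therefore not violated either.

Let $T$ be the triple violated with respect to the selector's own couplers, which are reversed on $\Delta$. We have just shown that $T\cap S=\Delta\cap S$. Two triples never share exactly two edges, so
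$$|\Delta_0\cap S|\ne2,\qquad|\Delta_1\cap S|\ne2 .$$
The edges outside $\Delta_0$ form a hexagon, made of the negative triple $A$ and the soft triple $S_0$ of the all-plus state. Each hexagon edge lies in one further triple. That triple has no second hexagon edge, since two skew hexagon edges lie both in $A$ or both in $S_0$. Thus the six triples other than $A$ and $S_0$ each have two edges in $\Delta_0$. The triple $A$ has two edges in $\Delta_1$.

Hence $S=S_0$, and $\tau$ is constant. The only exceptional sites with coordinates of equal parity are the centers. ∎

## V. The logic of spin glasses

Normalize a solution as in Lemma 3. Equations (1)–(4) then apply to the cells they describe. Every standard cell that is not the $G$ or $B$ of a room has both poles 0, so by (S) it transmits its three soft lines and lets at most one be flipped. This gives two rules.

**(L1)** The leg $d^+$ of $G$ equals the leg $d^-$ of $G$ in the next room in direction $d$. The same holds for $B$.

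**(L2)** For $d\ne d'$, the leg $d^+$ of $G$ and the leg $d'^-$ of $B$ in the same room are not both 1.

To check (L2), place $G$ at the origin. The cell $(1,-1,1)$ contains edges of the lines leaving $x^+$ of $G$ and $y^-$ of $B$. The cell $(0,2,0)$ does the same for $y^+$ of $G$ and $x^-$ of $B$. The other four cases follow cyclically.

Lemma 3 leaves the centers free, and a flipped center could corrupt a wire. The next lemma rules this out.

**Lemma 4.** *The center of every room outside the clause gadgets is 0.*

*Proof.* By Eqs. (2) and (4), every $B$ has $x^+\le x^-$ and $z^+\le z^-$. The lines are closed, so by (L1) equality holds everywhere. Every standard $B$ also has $y^+\le y^-$.

We claim that the $B$ line in direction $y$ cannot enter a clause gadget as 0 and leave it as 1. Suppose that it does. It then equals 1 from $y^+$ of $R_0$ through $y^+$ of $R_4$. By (S), the centers of $R_1,\dots,R_4$ are 0.

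By Eq. (4), $B$ has $x^-=1$ in $R_0$, so by (L2) $G$ has $y^+=0$ there. This value passes unchanged through $R_1,R_2,R_3$. By Eq. (3), $G$ then has $y^+=0$ in $R_4$. In that room $B$ has $y^-=1$, so by (L2) $G$ also has $z^+=0$. Equation (3) now makes the center of $R_4$ equal to 1, a contradiction.

The closed $B$ lines in direction $y$ are therefore nonincreasing across each clause gadget and across each other room. So they are unchanged across each such room, and (S) gives the lemma. ∎

**From a solution to an assignment.** By Lemma 4 and (L1), each wire carries a single bit and each switch imposes its implication. In $R_4$, Eq. (3) reads $v=\neg u\wedge\neg w$. At least one of $u,v,w$ is thus 1, and the corresponding literal is true. The bits on the variable wires satisfy $\varphi$.

**From an assignment to a solution.** In each clause choose one true literal. Set the corresponding one of $u,v,w$ to 1 and the other two to 0, and give every wire its bit. In each clause gadget, set

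- the $G$ line from $R_0$ to $R_4$ to $\neg u$;
- the $B$ line between $R_0$ and $R_4$ to $u$;
- the two closed $B$ lines in direction $x$ through $R_0$ and $R_4$ to $u$;
- the centers of $R_0$ and $R_4$ to $u$.

Also flip the three closed soft lines through each seed and through the selector in room $(0,0,0)$. All remaining bits are 0.

Since exactly one of $u,v,w$ is 1, substitution verifies Eq. (3) in $R_0$ and $R_4$, Eq. (4) in $R_0$, and Eq. (2) in $R_4$. Turns and switches are in ground states by construction. Each seed violates exactly its soft triple with respect to its own couplers. Each selector is in a gauge image of a standard ground state.

Every other cell is standard with both poles 0, and it suffices to check that it contains at most one flipped soft edge. Two perpendicular soft lines enter a common cell only when their common transverse coordinate differs by 1. The lines of a seed therefore meet no other flipped line outside that seed. The lines of rooms meet only in $G$, in $B$, and in the six cells of (L2). Apart from switches, clause gadgets and the first selector, no room has flipped lines in two directions within $G$ or within $B$, since the wires are disjoint and avoid the selector's rows.

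It remains to check (L2). Outside the clause gadgets, flipped $B$ lines occur only in rooms without wires. In $R_1,R_2,R_3$ only $y$-legs are nonzero. In $R_0$ and $R_4$ the legs of $B$ vanish unless $u=1$, and in that case $x^+=y^+=z^+=0$ in $G$. So the configuration is a solution, and Theorem 1 is proved. ∎

## VI. The phases of complexity

### A. The optimal exponent

ETH implies that 3-SAT with $m$ clauses cannot be decided in time $2^{o(m)}$ [16].

**Corollary 1.** *Finding a ground state of a planted $F_6$ instance is NP-hard. Under ETH it cannot be done in time $2^{o(L^2)}$, whereas time $2^{O(L^2)}$ suffices.*

*Proof.* Run the supposed algorithm on $J_\varphi$, with $L=O(\sqrt m)$, for its promised time. Then check whether the output is a solution. This decides $\varphi$. For the upper bound, enumerate the spins of one plane and sweep the remaining planes by dynamic programming. ∎

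Under ETH, then, no mixture of classes is harder in the worst case than pure $F_6$, up to a constant in the exponent. Nor is the unrestricted cubic spin glass.

### B. A hard and tunable ensemble

Let $f$ be a function on $n$ bits, computed by an efficiently constructible circuit of size $K\ge n$. One variable per gate turns the equation $f(\xi)=\zeta$ into a formula $\varphi_\zeta$ with $O(K)$ clauses. Fix any admissible $L$; the smallest is $O(\sqrt K)$.

The generator draws $\xi$ uniformly and builds $J_{\varphi_\zeta}$ for $\zeta=f(\xi)$. It computes a solution from $\xi$, applies a uniformly random gauge, and publishes the couplers. It runs in polynomial time and knows a ground state.

**Corollary 2.** *An algorithm that finds a ground state in this ensemble with probability $\varepsilon$ in time $T$ yields an algorithm that inverts $f$ with probability $\varepsilon$ in time $T+\mathrm{poly}(L)$. Conversely, every instance of the ensemble can be solved in time $2^n\mathrm{poly}(L)$.*

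*Proof.* Given only $\zeta$, the inverter can sample the published instance with the correct distribution. It runs the solver, undoes the gauge and reads off a preimage. For the converse, try every $\xi'$, test whether the published instance is a gauge transform of $J_{\varphi_{f(\xi')}}$, and transform the known solution. ∎

Any one-way function thus gives an ensemble on which every polynomial-time solver has negligible success probability.

Suppose further that $K=O(n)$ and that, for some $\delta>0$, no algorithm running in time $2^{\delta n}$ inverts $f$ with probability $2^{-\delta n}$. Goldreich's function [17] is a candidate. The ensemble then has average-case complexity $2^{\Theta(n)}$ throughout the range $\log L\ll n\le cL^2$, for a constant $c>0$. Hardness is therefore tunable up to the largest possible order of the exponent. The same conclusion holds for quantum solvers if the assumption on $f$ does.

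### C. All sets of classes

**Theorem 2.** *Restrict the cells of planted instances to a nonempty set of the five classes. If the set contains $F_6$ or $F_{22}$, the conclusions of Corollary 1 hold. Otherwise a ground state can be found in time $O(L^3)$.*

*Proof.* A cell in $F_{21}$, $F_{41}$ or $F_{42}$ has at most two pairs of ground states, $\pm s$ and $\pm s'$ [1]. Minimizing it is equivalent to fixing the relative signs within the set where $s=s'$ and within the set where $s\ne s'$. A graph search solves all these conditions in linear time.

It remains to treat $F_{22}$ alone. Such a cell has two opposite frustrated faces, joined by four *axial* edges. In a suitable gauge, its ground states are those in which each axial edge has equal ends, and the resulting bits $b_1,b_2,b_3,b_4$, in order around the axis, change value at most once. When $b_4=b_3$, this says that $b_1,\neg b_2,b_3$ are not all equal.

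We reduce from not-all-equal (NAE) 3-SAT. This problem is linearly reducible from 3-SAT: replace each clause by $\mathrm{NAE}(\ell_1,\ell_2,\alpha)\wedge\mathrm{NAE}(\neg\alpha,\ell_3,\omega)$, where $\alpha$ is new for each clause and $\omega$ is common to all.

Orient each lattice line positively if its transverse coordinates have even sum, and negatively otherwise. At every site, the three incoming edges then belong to one cell and the three outgoing edges to the other. A directed path whose segments are long and well separated uses each cell at most once.

Such a path can follow any coarse rectilinear curve, because at each corner one of two adjacent lines points the required way. It can also be brought onto any nearby line of the same direction. A planar detour changes one transverse coordinate by any even amount, and the detour $+x,+z,-y,+x$ changes both transverse parities.

A *gate* consists of the cells $(0,0,0)$ and $(0,0,2)$, with identical couplers and vertical axes. Take the vertical segments $0\le z\le3$ over $(0,0),(1,0),(1,1),(0,1)$. Extend both ends of each horizontally, in the directions $-x,-y,+x,+y$ respectively. These are four directed paths, and they share no cell outside the gate. Bending the upper ends up and the lower ends down separates all eight ends.

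Use one gate per NAE clause, complementing axial edges to set the signs of the literals. Join the paths into one closed loop per variable, with the loop of a clause's third literal supplying both $b_3$ and $b_4$. Routing as in Eq. (5), on a grid enlarged by a constant factor, fits these loops into $L=O(\sqrt m)$. Outside the gates, no cell contains two loop edges.

In a cell with one loop edge, make that edge the axial edge $b_1$. Give every unused cell any $F_{22}$ couplers with an all-plus ground state. In a solution each loop is constant, and the gates enforce the clauses. Conversely, flipping the loops of the true variables of a satisfying assignment gives a solution. The proof of Corollary 1 now applies. ∎

## VII. Discussion

### A. Sparse defects

The instance $J_\varphi$ differs from the periodic, fully frustrated model in only $O(L^2)$ of its $L^3/4$ cells. Every cell is still fully frustrated, and whenever $\varphi$ is satisfiable the ground-state energy is still $-3L^3/2$. A vanishing density of defects thus separates a model with explicit ground states from one of maximal complexity, although the energy is unchanged.

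### B. Limitations

The lower bounds are conditional on the stated assumptions. Our ensemble uses the cells of Ref. [1], but their orientations are correlated. We prove nothing about independently oriented cells, so the conjecture of Ref. [1] on typical instances of that ensemble remains open. The constants are also large and have not been optimized, so the results are asymptotic and do not supply benchmarks at present hardware sizes.

## VIII. Conclusions

Tile planting with fully frustrated cubes alone is as hard, up to a constant in the exponent, as the general three-dimensional spin glass. Under a standard cryptographic assumption, it supports efficiently generated instances with known ground states whose hardness holds on average and against every algorithm. In the worst case, the boundary between easy and hard classes lies between two and four pairs of ground states per cell. Whether independent orientations retain this hardness is the natural next question.
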